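\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\d}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\ccal}{{\mathcal C}}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title{Number variance of random zeros: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Shiffman--Zelditch formula for the variance
of the number of zeros, or in higher dimensions of the volume of the zero
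hypersurface, of a Gaussian random holomorphic section inside a domain
with piecewise $\ccal^2$ boundary. The variance is expressed exactly
through first derivatives of the Fubini--Study distance, and these are
estimated from scratch using H\"ormander's inequality. Neither the
bipotential nor an asymptotic expansion of the Szeg\H o kernel is needed.
The relative error $O(N^{-1/2+\varepsilon})$ of the original theorem is
improved to $O(N^{-1/2})$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is the fluctuation of the number of zeros that a
Gaussian random polynomial, or holomorphic section, has in a fixed
domain. The basic example is
$$p_N(z)=\sum_{j=0}^N c_j\binom Nj^{1/2}z^j\;,$$
with independent standard complex Gaussian coefficients $c_j$. Its zeros
form a rotation invariant point process on the Riemann sphere, so the mean
number of zeros in a domain $U$ is proportional to $N$ times the area of
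$U$. The variance is only of order $\sqrt N$, and it is governed by $\d U$.
This was predicted by Forrester and Honner \cite{FH}. Shiffman and
Zelditch \cite{SZ3} proved it for all positive line bundles.

Let $(L,h)$ be a positive Hermitian holomorphic line bundle over a compact
connected complex manifold $M$ of dimension $m$, with K\"ahler form
$\om=\frac i2\Theta_h$. Take an orthonormal basis $\{S_j\}$ of $H^0(M,L^N)$
for the $L^2$ inner product defined by $h^N$ and $\om^m/m!$. The random
section is $s_N=\sum c_jS_j$, with $c_j$ as above, and $Z_{s_N}$ is its zero
divisor. For curves, we prove the following.

\begin{theo}\label{number}
Suppose that $m=1$ and that $U\subset M$ is a domain with piecewise
$\ccal^2$ boundary and no cusps. Then
$$\var\big(\#\{z\in U:s_N(z)=0\}\big)
=\frac{\zeta(3/2)}{8\pi^{3/2}}\,\mathrm{Length}(\d U)\,\sqrt N+O(1)\;.$$
\end{theo}

In any dimension, the corresponding statistic is
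$$V_N=\vol_{2m-2}[Z_{s_N}\cap U]=\int_{Z_{s_N}\cap U}\Phi\;,\qquad
\Phi=\frac{\om^{m-1}}{(m-1)!}\;,$$
and Theorem \ref{number} is the case $m=1$ of the main result:

\begin{theo}\label{volume}
For every $m\ge1$ and every domain $U\subset M$ with piecewise $\ccal^2$
boundary and no cusps,
$$\var(V_N)=N^{-m+3/2}\left[\nu_m\vol_{2m-1}(\d U)+O(N^{-1/2})\right],
\qquad \nu_m=\frac{\pi^{m-5/2}}8\,\zeta\big(m+\tfrac12\big)\;.$$
\end{theo}

These are Theorems 1.1 and 1.2 of \cite{SZ3}, where the remainder inside
the brackets is $O(N^{-1/2+\varepsilon})$. The hypothesis on $U$ is the same
as there: near each boundary point, a $\ccal^2$ diffeomorphism carries
$\overline U$ to a closed polyhedral cone, which need not be convex. Since
this condition only sees $\overline U$, it is understood that $U$ is the
interior of $\overline U$.

The proof starts from an exact formula. Let $\Pi_N$ denote the Szeg\H o
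(or Bergman) projector onto $H^0(M,L^N)$, and also its kernel. Put
$$P_N(z,w)=\frac{|\Pi_N(z,w)|}{\sqrt{\Pi_N(z,z)\,\Pi_N(w,w)}}\;,\qquad
\theta_N=\arccos P_N\;.$$
Then $\theta_N(z,w)$ is the Fubini--Study distance between the images of $z$
and $w$ under the Kodaira map. Let $dS$ be the surface measure on $\d U$
and $n_z$ the outer unit normal at $z$. We write $\d g(n)$ for the value of
the $(1,0)$-form $\d g$ on the real vector $n$.

\begin{theo}\label{exact}
If $U$ is as above and $L^N$ is very ample, then
$$\var(V_N)=\frac1{\pi^2}\int_{\d U}\int_{\d U}
\d_z\theta_N(n_z)\;\d_w\theta_N(n_w)\,dS(w)\,dS(z)\;.$$
\end{theo}

We now compare the argument with earlier ones. The proofs in \cite{SZ3}
and in \cite{SZ4}, which covers all codimensions, have two main inputs. One
is the bipotential $Q_N=\frac1{4\pi^2}\mathrm{Li}_2(P_N^2)$, obtained by
computing the covariance of the logarithms of two Gaussian moduli. It
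also underlies the work of Sodin and Tsirelson \cite{ST}. The other is
the off-diagonal expansion of $\Pi_N$ from \cite{SZ2}, which rests on the
Boutet de Monvel--Sj\"ostrand parametrix and complex stationary phase.
Guo \cite{Gu} has recently extended the variance asymptotics to weighted
and conditioned statistics and proved central limit theorems. He
identifies the constant by appeal to \cite{SZ4}.

We dispense with both inputs. The fluctuation of $V_N$ is the flux of a
logarithmic derivative through $\d U$. As this flux is real, we may square
it without conjugating. The resulting Gaussian expectation is read off
from the identity $(\xi'/\xi)(\xi/\xi')=1$, and no integral has to be
evaluated. This gives Theorem \ref{exact}. All that is then needed about
$\Pi_N$ is a single bound in a weighted sup norm (Theorem \ref{peak}),
which we prove in full. Beyond textbook facts (the Poincar\'e--Lelong and
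Stokes formulas, and Kodaira's embedding theorem), the only result we
quote is H\"ormander's inequality \eqref{hormander}.

Several ingredients are borrowed. Theorem \ref{exact} is a new form, with
a different proof, of the boundary formula \cite[Prop.~3.5]{SZ3}; one can
check that $\d_z\d_wQ_N=\pi^{-2}\d_z\theta_N\,\d_w\theta_N$. The final
integration over tangent hyperplanes also follows \cite{SZ3}. In dimension
one, contour integrals and ratios of Gaussian variables appear in Kahane's
book \cite{Ka}, and fluxes are studied in \cite{Fe,BS,SWY}. The use of
negative moments to justify Fubini's theorem is taken from Feldheim
\cite{Fe} and Buckley--Sodin \cite{BS}, who go on to differentiate the
covariance of the logarithms. Section \ref{off} uses Tian's peak sections
\cite{Ti} and an approximate reproducing formula, as in \cite{BBS,HKSX}. It
ends with an absorption step in the spirit of Kerzman and Stein \cite{KS}.
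Estimates much stronger than Theorem \ref{peak} are known \cite{DLM}; the
point here is that this weak one is quick to prove and is enough. We do
not discuss the results of \cite{SZ3} on smooth linear statistics.

\section{Expected zeros and the flux through the boundary}\label{s-flux}

In this section and the next, $N$ is fixed and $L^N$ is very ample. We
omit the subscript $N$, and constants may depend on $N$.

\subsection{The boundary}
We use the following properties of $U$, with constants depending only on
$U$ and $(M,\om)$.
\begin{enumerate}
\item[(U1)] $S(\d U\cap B(z,r))\le Cr^{2m-1}$ for every geodesic ball
$B(z,r)$.
\item[(U2)] There is a measurable function $\de:\d U\to[0,1]$ with
$S\{\de\le t\}\le Ct$ for all $t\geq0$, such that if $\de(z)>0$, then in
$B(z,\de(z))$ we have $U=\{\psi_z<0\}$, where $|d\psi_z(z)|=1$ and
$\|\psi_z\|_{\ccal^2}\le C$.
\end{enumerate}
By compactness it suffices to check these for a polyhedral cone. Its
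boundary lies in finitely many hyperplanes through $0$, which gives (U1).
If a boundary point $x$ is at distance $t>0$ from their pairwise
intersections, then $B(x,ct)$ meets only one of the hyperplanes, and the
cone cuts out half of this ball. So we can take $\de=c\min(t,1)$ in (U2).
Stokes' formula holds on $U$, by a partition of unity and subdivision of
the cones into convex ones.

\subsection{The flux formula}
In a local holomorphic frame, the basis $\{S_j\}$ is a nowhere vanishing
vector-valued holomorphic function $F=(F_j)$, and $s$ is the function
$c\cdot F=\sum c_jF_j$. Put
$$a=F/|F|\;,\qquad \xi=c\cdot a\;.$$
Each $\xi(z)$ is a standard complex Gaussian variable. The function
$|\xi|^2$ is smooth and independent of the frame, and
$P(z,w)=|\langle a(z),a(w)\rangle|$.

At a regular point $z$ of $\d U$, let $t(z)$ be the component of
$\d F(n_z)/|F|$ orthogonal to $a(z)$. Differentiating
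$\log|c\cdot F|^2-\log|F|^2$, we get
\begin{equation}\label{A}
A(z):=\d\log|\xi|^2(n_z)=\frac{c\cdot t(z)}{c\cdot a(z)}\;.
\end{equation}
The numerator and denominator are independent, and $|t|$ is bounded. Hence
$\E|A(z)|\le C$, and almost surely $A\in L^1(\d U)$.

\begin{lem}\label{flux}
Almost surely, $\displaystyle V-\E V=\frac1{2\pi}\int_{\d U}A\,dS$.
\end{lem}

\begin{proof}
Let $\mu=\frac i{2\pi}\ddbar\log|F|^2\wedge\Phi$, a smooth measure on $M$.
For $\tau\ge0$, let
$$\mu_\tau=\frac i{2\pi}\ddbar\log\big(|c\cdot F|^2+\tau|F|^2\big)\wedge\Phi
=\mu+\frac i{2\pi}\ddbar\log\big(|\xi|^2+\tau\big)\wedge\Phi\;.$$
The first logarithm is plurisubharmonic and decreases as $\tau\downarrow0$.
So the $\mu_\tau$ are positive measures converging weakly to $\mu_0$. By
the Poincar\'e--Lelong formula, $\mu_0$ is the volume measure of $Z_s$.
Since $\E\log|\xi|^2$ is constant on $M$, we have $\E\mu_0=\mu$ (as in
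\cite{SZ1}). Thus $\E V=\mu(U)$, and almost surely $\mu_0(\d U)=0$, which
implies $\mu_\tau(U)\to\mu_0(U)=V$.

For a function $g$, the form $-i\,\d g\wedge\Phi$ restricts on $\d U$ to
$\d g(n)\,dS$; this is immediate in unitary coordinates whose first
vector is $n$. As $d\Phi=0$, Stokes' formula gives, for $\tau>0$,
$$\mu_\tau(U)-\mu(U)=\frac1{2\pi}\int_{\d U}
\frac{|\xi|^2}{|\xi|^2+\tau}\,A\,dS\;.$$
Let $\tau\to0$ and use dominated convergence.
\end{proof}

\section{A boundary formula for the variance}\label{s-exact}

Theorem \ref{exact} comes from the following computation.

\begin{lem}\label{cov}
Let $z,w$ be regular points of $\d U$ with $0<\theta=\theta(z,w)<\pi/2$. Then
$$\E|A(z)A(w)|\le C(\sin\theta)^{-2/3}\;,\qquad
\E\big[A(z)A(w)\big]=4\,\d_z\theta(n_z)\;\d_w\theta(n_w)\;.$$
\end{lem}

\begin{proof}
Unprimed symbols refer to $z$ and primed ones to $w$. After a unitary
change of basis and a change of phase of the frame at $w$, we have
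$a=(1,0,0,\dots)$ and $a'=(\cos\theta,\sin\theta,0,\dots)$. Thus $\xi=c_1$ and
$\xi'=c_1\cos\theta+c_2\sin\theta$.

We begin with the bound. According to which of $|\xi|,|\xi'|$ is smaller,
$$|\xi\xi'|^{-9/8}\le|\xi|^{-3/2}|\xi'|^{-3/4}+|\xi'|^{-3/2}|\xi|^{-3/4}\;.$$
Since $c_2$ has a bounded density,
$\E\big[|\xi'|^{-3/4}\,\big|\,c_1\big]\le C(\sin\theta)^{-3/4}$. Also
$\E|\xi|^{-3/2}<\infty$. By symmetry,
$\E|\xi\xi'|^{-9/8}\le C(\sin\theta)^{-3/4}$, and the bound follows from
\eqref{A} and H\"older's inequality.

For the identity, let $b=(0,1,0,\dots)$ and
$b'=(\sin\theta,-\cos\theta,0,\dots)$. These are unit vectors with
$b\perp a$, $b'\perp a'$, and
\begin{equation}\label{rotate}
a'=a\cos\theta+b\sin\theta\;,\qquad a=a'\cos\theta+b'\sin\theta\;.
\end{equation}
Formula \eqref{A}, applied to the fixed vector $c=\overline{a'}$, reads
$$\d_z\log\cos^2\theta\,(n_z)=\frac{\langle t,a'\rangle}{\langle a,a'\rangle}
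=\langle t,b\rangle\tan\theta\;.$$
Hence $\langle t,b\rangle=-2\,\d_z\theta(n_z)$, and likewise
$\langle t',b'\rangle=-2\,\d_w\theta(n_w)$. So with $q=c\cdot b/\xi$ and
$q'=c\cdot b'/\xi'$,
$$A(z)=-2\,\d_z\theta(n_z)\,q+\ell/\xi\;,\qquad
A(w)=-2\,\d_w\theta(n_w)\,q'+\ell'/\xi'\;,$$
where $\ell,\ell'$ are complex linear forms in $c_3,c_4,\dots$. The
variables $\ell$, $\ell'$ and $\ell\ell'$ have mean zero and are independent
of $(c_1,c_2)$. It therefore remains to show that $\E[qq']=1$. By
\eqref{rotate},
$$1=\frac{\xi'}\xi\cdot\frac\xi{\xi'}
=(\cos\theta+q\sin\theta)(\cos\theta+q'\sin\theta)\;.$$
Each of $q,q'$ is a ratio of independent standard Gaussians, so it is
integrable with mean zero. Taking expectations gives
$1=\cos^2\theta+\E[qq']\sin^2\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
The Kodaira map is an embedding, so $\theta(z,w)\ge c\,\dist(z,w)$. For fixed
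$z$, the set $\{w:\theta(z,w)=\pi/2\}$ is the zero set of a nonzero
holomorphic section, and so is $S$-null. Hence Lemma \ref{cov} applies to
almost every pair in $\d U\times\d U$. By (U1), $\dist(z,w)^{-2/3}$ is
integrable there. We may thus square the identity of Lemma \ref{flux} and
take the expectation inside the double integral.
\end{proof}

\section{Off-diagonal estimates for the Szeg\H o kernel}\label{off}

From now on $N$ is large, and all constants are independent of $N$ and of
the points involved. It is convenient to measure lengths and volumes with
the dilated metric $N\om$, and to use the inner product
$\langle s,\sigma\rangle=\pi^{-m}\int_M h^N(s,\sigma)\,(N\om)^m/m!$. This
multiplies $s_N$ by a constant, and changes neither $Z_{s_N}$ nor $P_N$. Set
$$\eta=N^{-1/2}\;,\qquad R=\log N\;,\qquad W(z,w)=\big(1+\dist(z,w)\big)^{-2m}\;.$$
The triangle inequality gives $W(z,y)W(y,w)\le W(z,w)$. The diameter of $M$
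is $O(\sqrt N)$, so every $O(N^{-\infty})$ term is $O(\eta W)$.

Fix $z\in M$. Choose holomorphic coordinates $x$ centered at $z$, and a
holomorphic frame $e_L$, with $-\log|e_L|_h^2=|x|^2+O(|x|^3)$. (A linear
change of coordinates, and multiplication of the frame by the exponential
of a quadratic polynomial, achieve this with bounds uniform in $z$.) Put
$v=\sqrt N\,x$, $\e=e_L^{\otimes N}$ and $|\e|^2=e^{-\phi}$. For $|v|\le4R$,
\begin{equation}\label{chart}
\phi=|v|^2+O(\eta|v|^3)\;,\quad \d\phi=\bar v\cdot dv+O(\eta|v|^2)\;,\quad
N\om=\tfrac i2\ddbar|v|^2+O(\eta|v|)\;,
\end{equation}
and all three remainders tend to $0$ uniformly. Let $\nabla$ be the Chern
connection. Cauchy's estimates in the chart centered at $w$ give
\begin{equation}\label{cauchy}
|s(w)|+|\nabla s(w)|\le C\|s\|_{L^2(B(w,1))}
\qquad\text{if $s$ is holomorphic on }B(w,1)\;.
\end{equation}

Return to the chart at $z$. For $|u|\le2$, let
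$K_u=\sum_j\overline{F_j(u)}\,S_j$, where $S_j=F_j\e$. This section is
antiholomorphic in $u$, and
$$\langle s,K_u\rangle=f(u)\quad\text{for } s=f\e\in H^0(M,L^N)\;,\qquad
|K_0(w)|=|\Pi_N(z,w)|\;.$$
We compare it with the smooth global section
$$G_u=\chi(|v-u|)\,e^{v\cdot\bar u}\,\e\;,$$
where $\chi=1$ on $[0,2R]$, $\chi=0$ on $[3R,\infty)$, $0\le\chi\le1$ and
$|\chi'|\le1$. By \eqref{chart}, $|e^{v\cdot\bar u}\e|\le Ce^{-|v|^2/4}$. Call
$w\in M$ \emph{near} if it lies in the chart and its coordinate satisfies
$|v|\le R$, and \emph{far} otherwise. Then on the ball $B(w,1)$,
\begin{equation}\label{nearfar}
G_u=e^{v\cdot\bar u}\e\ \text{ if $w$ is near}\;,\qquad
G_u=O(N^{-\infty})\ \text{ if $w$ is far}\;.
\end{equation}

\begin{theo}\label{peak}
For all $z,w\in M$ and $|u|\le2$, we have
$|K_u(w)-G_u(w)|\le C\eta\,W(z,w)$.
\end{theo}

We prove this in \S\ref{s-peak}. First we deduce the estimate needed for
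the variance. The letters $u$ and $v$ serve as coordinates for the first
and second argument of $\theta_N$, so that $z$ is the point $u=0$. Let
$$\beta(v)=-\frac{(\bar v\cdot du)\otimes(\bar v\cdot dv)}{4\,(e^{|v|^2}-1)}\;.$$

\begin{prop}\label{kernel}
Suppose that $w\ne z$ and $P_N(z,w)\ne0$. Then
$$\d_z\theta_N\otimes\d_w\theta_N=
\begin{cases}\beta(v)+O(\eta W(z,w))&\text{if $w$ is near,}\\
O(\eta W(z,w))&\text{if $w$ is far.}\end{cases}$$
\end{prop}

\begin{proof}
Since $P=\cos\theta$,
\begin{equation}\label{thetaP}
\d_z\theta\otimes\d_w\theta=\frac{\d_zP\otimes\d_wP}{1-P^2}
=\frac{\d_z(P^2)\otimes\d_w(P^2)}{4P^2(1-P^2)}\;.
\end{equation}
Write $K_u=k(v,u)\,\e$. The function $k(v,u)-e^{v\cdot\bar u}$ is holomorphic
in $(v,\bar u)$, and it is $O(\eta)$ for $|u|,|v|\le2$ by Theorem \ref{peak}.
By Cauchy's estimates,
\begin{equation}\label{C2}
k(v,u)=e^{v\cdot\bar u}+O(\eta)\qquad\text{in }\ \ccal^2\{|u|,|v|\le1\}\;.
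\end{equation}

\emph{Suppose first that $|v|\le1$.} By \eqref{C2},
$$P^2=\frac{|k(v,u)|^2}{k(u,u)\,k(v,v)}=e^{-|u-v|^2}+O(\eta)
\qquad\text{in }\ \ccal^2\{|u|,|v|\le1\}\;.$$
Both $P^2$ and $e^{-|u-v|^2}$ attain their maximum value $1$ at $u=v=0$. So
at $(0,v)$ their difference is $O(\eta|v|^2)$, and its gradient is
$O(\eta|v|)$. That is,
\begin{gather*}
\d_z(P^2)=e^{-|v|^2}\,\bar v\cdot du+O(\eta|v|)\;,\qquad
\d_w(P^2)=-e^{-|v|^2}\,\bar v\cdot dv+O(\eta|v|)\;,\\
P^2(1-P^2)=e^{-|v|^2}\big(1-e^{-|v|^2}\big)\big(1+O(\eta)\big)\;.
\end{gather*}
Substitution in \eqref{thetaP} gives $\beta(v)+O(\eta)$.

\emph{Now let $w$ be any other point.} We have $P=\kappa\,|K_u(w)|$, where
$\kappa=[k(u,u)\,\Pi_N(w,w)]^{-1/2}$. By \eqref{C2}, at $u=0$ the function
$k(u,u)-1$ and its gradient are $O(\eta)$. The diagonal of $\Pi_N$ is
$k(u,u)e^{-\phi(u)}$ in the chart, so it has the same property at $z$, and
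hence at every point of $M$. Thus $\kappa=1+O(\eta)$ and $d\kappa=O(\eta)$ at
$u=0$.

Write $K=K_0(w)$, $\nabla K=\nabla K_0(w)$ and
$K^{(j)}=\d K_u(w)/\d\bar u_j|_{u=0}$. Theorem \ref{peak} and \eqref{nearfar},
together with \eqref{cauchy} and Cauchy's estimate in $\bar u$, show that
$$\big(K,\ \nabla K,\ K^{(j)}\big)=
\begin{cases}(\e,\ -\d\phi\,\e,\ v_j\e)+O(\eta W)&\text{if $w$ is near,}\\
O(\eta W)&\text{if $w$ is far.}\end{cases}$$
In particular, all three are $O(W)$. Next,
$$2\,\d_w|K|=\frac{h^N(\nabla K,K)}{|K|}\;,\qquad
2\,\d_{u_j}|K|=\frac{h^N(K,K^{(j)})}{|K|}\;.$$
The fiber of $L^N$ is a line, so $K$ cancels from the product of these two
expressions. Therefore
$$4\,\d_{u_j}P\;\d_wP=h^N\big(\nabla K,K^{(j)}\big)+O(\eta W)\;.$$
For near $w$, by \eqref{chart}, the right side is
$-\bar v_j\,(\bar v\cdot dv)\,e^{-|v|^2}+O(\eta W)$, and
$P^2=e^{-|v|^2}+O(\eta W)$. For far $w$, both are $O(\eta W)$. In either case
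$1-P^2$ is bounded below, and \eqref{thetaP} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{peak}}\label{s-peak}

We use H\"ormander's inequality in the following form: for all large $N$
and every smooth section $G$ of $L^N$,
\begin{equation}\label{hormander}
\|G-\Pi_NG\|_{L^2}\le C\,\|\dbar G\|_{L^2}\;.
\end{equation}
This is the $L^2$ existence theorem for $\dbar$ (\cite{Ho};
\cite[Ch.~VIII, \S6]{De}), applied to $(m,1)$-forms with values in the
tensor product of $L^N$ and the anticanonical bundle. Indeed, the
curvature of that bundle is at least $N\om$ for large $N$, and $G-\Pi_NG$ is
the solution of least norm.

\smallskip
\emph{Step 1: $G_u$ is almost holomorphic.} The form $\dbar G_u$ is
supported where $|v|\ge2R-2$, so \eqref{hormander} gives
$\|G_u-\Pi_NG_u\|_{L^2}=O(N^{-\infty})$. In view of \eqref{nearfar}, we apply
\eqref{cauchy} to $G_u-\Pi_NG_u$ if $w$ is near, and to $\Pi_NG_u$ if $w$ is
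far. In both cases,
\begin{equation}\label{step1}
|G_u(w)-\Pi_NG_u(w)|=O(N^{-\infty})\;.
\end{equation}

\emph{Step 2: $G_u$ almost reproduces.} We claim that every
$s=f\e\in H^0(M,L^N)$ satisfies
\begin{equation}\label{step2}
\big|f(u)-\langle s,G_u\rangle\big|\le C\eta\,\sup_{y\in M}W(z,y)\,|s(y)|\;.
\end{equation}
We have
$$\langle s,G_u\rangle=\pi^{-m}\int f(v)\,\chi(|v-u|)\,e^{u\cdot\bar v}\,
e^{-\phi}\,\frac{(N\om)^m}{m!}\;.$$
By \eqref{chart}, the measure $e^{-\phi}(N\om)^m/m!$ is
$1+O(\eta(1+|v|)^3)$ times $e^{-|v|^2}$ times Lebesgue measure $d\lambda$.
Dropping the first factor changes the integral by at most
$C\eta\int(1+|v|)^3\,|s|\,e^{-|v|^2/4}\,d\lambda$ (over $|v|\le4R$), which is
allowed in \eqref{step2}. What is left is
$$\pi^{-m}\int f(v)\,e^{-\bar u\cdot(v-u)}\;\chi(|v-u|)\,e^{-|v-u|^2}\,d\lambda(v)
=f(u)\big(1+O(N^{-\infty})\big)\;,$$
by the mean value property on spheres centered at $u$. Since $|f(u)|$ is
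at most a constant times the supremum in \eqref{step2}, the claim follows.

\smallskip
\emph{Step 3: absorption.} Let
$$\Lambda=\max_{y,w\in M}\,|\Pi_N(y,w)|/W(y,w)\;,$$
which is finite for each $N$. Given $w$, let $s$ be the section $K_0$ formed
at the center $w$ instead of $z$. Then $|s(y)|\le\Lambda W(y,w)$, and
$|\langle s,\sigma\rangle|=|\sigma(w)|$ for every holomorphic section $\sigma$.
For this $s$, the left side of \eqref{step2} is
$$\big|\langle s,K_u-\Pi_NG_u\rangle\big|=|K_u(w)-\Pi_NG_u(w)|\;,$$
and the right side is at most $C\eta\Lambda W(z,w)$. With \eqref{step1}, we
obtain
\begin{equation}\label{step3}
|K_u(w)-G_u(w)|\le C\eta\,(1+\Lambda)\,W(z,w)\;.
\end{equation}
Take $u=0$, note that $|G_0(w)|\le CW(z,w)$, and maximize over $z$ and $w$.
This yields $\Lambda\le C+C\eta(1+\Lambda)$. So $\Lambda$ is bounded as
$N\to\infty$, and \eqref{step3} is the desired estimate. \qed

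\section{Integration over the boundary: Proof of Theorems
\ref{number}--\ref{volume}}

We keep the dilated metric. It multiplies both sides of Theorem
\ref{exact} by $N^{2m-2}$, so
\begin{equation}\label{varI}
N^{2m-2}\var(V_N)=\int_{\d U}I\,dS\;,\qquad
I(z)=\frac1{\pi^2}\int_{\d U}\d_z\theta_N(n_z)\;\d_w\theta_N(n_w)\,dS(w)\;.
\end{equation}
Property (U1) is invariant under dilation. Summing over dyadic shells, it
gives $\int_{\d U}W(z,w)\,dS(w)\le C$. Hence, by Proposition \ref{kernel},
\begin{equation}\label{Ibeta}
I(z)=\frac1{\pi^2}\int_{\d U\cap\{|v|\le R\}}\beta(v)(n_z,n_w)\,dS(w)+O(\eta)\;.
\end{equation}
From the formula for $\beta$,
\begin{equation}\label{betabound}
|\beta(v)|+|v|\,|\nabla\beta(v)|\le Ce^{-|v|^2/2}\qquad(v\neq0)\;.
\end{equation}

Let $\de(z)>0$, as is true for almost every $z\in\d U$. After a unitary
change of the coordinates, $n_z=(i,0,\dots,0)$, and the tangent hyperplane
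at $z$ is $T=\{\Im v_1=0\}$. Put $r=\min\big(c\sqrt N\,\de(z),\,R/2\big)$, with a
small constant $c>0$. In the coordinates $v$, the defining function
$\sqrt N\,\psi_z$ from (U2) has unit gradient at $0$ and second derivatives
of size $O(\eta)$. So in the cylinder
$$\{x+y\,n_z:\ x\in T,\ y\in\R,\ |x|<r,\ |y|<r\}\;,$$
the boundary is a graph over $\{x\in T:|x|<r\}$, on which
$$y=O(\eta|x|^2)\;,\qquad n_w=n_z+O(\eta|x|)\;,\qquad
dS=\big(1+O(\eta|x|)\big)\,dx\;.$$
By \eqref{betabound}, replacing $v$, $n_w$, $dS$ by $x$, $n_z$, $dx$ changes
this part of the integral \eqref{Ibeta} by $O(\eta)$. By \eqref{betabound}
and (U1), the parts of $\d U$ and of $T$ outside the cylinder contribute
$O(e^{-r^2/4})$. On $T$ the coordinate $x_1$ is real and
$\bar x\cdot n_z=ix_1$. Therefore
$$I(z)=\frac1{4\pi^2}\int_{\R^{2m-1}}\frac{x_1^2}{e^{|x|^2}-1}\,dx
+O\big(\eta+e^{-r^2/4}\big)\;.$$
The main term equals
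$$\frac1{4\pi^2}\sum_{k=1}^\infty\int_{\R^{2m-1}}x_1^2\,e^{-k|x|^2}dx
=\frac1{4\pi^2}\sum_{k=1}^\infty\frac1{2k}\Big(\frac\pi k\Big)^{m-1/2}=\nu_m\;,$$
and the remainder is $O\big(\eta+e^{-c^2N\de(z)^2/4}\big)$.

Finally, let $dS_\om=N^{-m+1/2}dS$ be the surface measure of the original
metric. Since $S_\om\{\de\le t\}\le Ct$ by (U2), we have
$\int_{\d U}e^{-c^2N\de^2/4}\,dS_\om=O(N^{-1/2})$. Thus \eqref{varI} becomes
$$N^{2m-2}\var(V_N)=N^{m-1/2}\left[\nu_m\vol_{2m-1}(\d U)+O(N^{-1/2})\right].$$
This proves Theorem \ref{volume}, and with it Theorem \ref{number}. \qed

\begin{thebibliography}{HKSX}

\bibitem[BBS]{BBS} R. Berman, B. Berndtsson and J. Sj\"ostrand, A direct
approach to Bergman kernel asymptotics for positive line bundles,
{\it Ark.\ Mat.} 46 (2008), 197--217.

\bibitem[BS]{BS} J. Buckley and M. Sodin, Fluctuations of the increment of
the argument for the Gaussian entire function, {\it J. Stat.\ Phys.} 168
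(2017), 300--330.

\bibitem[DLM]{DLM} X. Dai, K. Liu and X. Ma, On the asymptotic expansion of
Bergman kernel, {\it J. Differential Geom.} 72 (2006), 1--41.

\bibitem[De]{De} J.-P. Demailly, {\it Complex Analytic and Differential
Geometry}, online book, Institut Fourier, Grenoble.

\bibitem[Fe]{Fe} N. Feldheim, Variance of the number of zeroes of
shift-invariant Gaussian analytic functions (arXiv:1309.2111).

\bibitem[FH]{FH} P. J. Forrester and G. Honner, Exact statistical
properties of the zeros of complex random polynomials, {\it J. Phys.\ A} 32
(1999), 2961--2981.

\bibitem[Gu]{Gu} B. Guo, Central limit theorems for common zeros via Bergman
kernels (arXiv:2603.04588).

\bibitem[HKSX]{HKSX} H. Hezari, C. Kelleher, S. Seto and H. Xu, Asymptotic
expansion of the Bergman kernel via perturbation of the Bargmann--Fock
model (arXiv:1411.7438).

\bibitem[H\"o]{Ho} L. H\"ormander, $L^2$ estimates and existence theorems for
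the $\bar\partial$ operator, {\it Acta Math.} 113 (1965), 89--152.

\bibitem[Ka]{Ka} J.-P. Kahane, {\it Some Random Series of Functions}, second
edition, Cambridge University Press, Cambridge, 1985.

\bibitem[KS]{KS} N. Kerzman and E. M. Stein, The Szeg\H o kernel in terms of
Cauchy--Fantappi\`e kernels, {\it Duke Math.\ J.} 45 (1978), 197--224.

\bibitem[SZ1]{SZ1} B. Shiffman and S. Zelditch, Distribution of zeros of
random and quantum chaotic sections of positive line bundles,
{\it Comm.\ Math.\ Phys.} 200 (1999), 661--683.

\bibitem[SZ2]{SZ2} B. Shiffman and S. Zelditch, Asymptotics of almost
holomorphic sections of ample line bundles on symplectic manifolds,
{\it J. Reine Angew.\ Math.} 544 (2002), 181--222.

\bibitem[SZ3]{SZ3} B. Shiffman and S. Zelditch, Number variance of random
zeros (arXiv:math/0512652).

\bibitem[SZ4]{SZ4} B. Shiffman and S. Zelditch, Number variance of random
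zeros on complex manifolds, {\it Geom.\ Funct.\ Anal.} 18 (2008),
1422--1475.

\bibitem[ST]{ST} M. Sodin and B. Tsirelson, Random complex zeroes, I.
Asymptotic normality, {\it Israel J. Math.} 144 (2004), 125--149.

\bibitem[SWY]{SWY} M. Sodin, A. Wennman and O. Yakir, The random Weierstrass
zeta function II. Fluctuations of the electric flux through rectifiable
curves (arXiv:2211.01312).

\bibitem[Ti]{Ti} G. Tian, On a set of polarized K\"ahler metrics on
algebraic manifolds, {\it J. Differential Geom.} 32 (1990), 99--130.

\end{thebibliography}

\end{document}
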